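\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Curves bridged by two elliptic curves]{Smoothability of linear series on a curve\\ bridged by two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H51}
\keywords{limit linear series, smoothability, Brill-Noether locus}

\begin{abstract}
Join two general curves by a chain of two elliptic curves, on each of which the nodes differ by torsion of order $t$. We determine all Brill-Noether loci whose closure contains the resulting curve. It lies in $\Mb^r_{g,d}$ if and only if it carries a limit $g^r_d$ and $\rho(g,r,d)\geq -3$. We also give sharp bounds on $t$ for the existence of a limit $g^r_d$. This replaces a non-existence theorem of Choi and Kim by a necessary and sufficient condition.
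\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. If $\rho=\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative, the smooth curves with a $g^r_d$ form a proper subvariety $\mathcal M^r_{g,d}$ of $\mathcal M_g$. Every curve of compact type in its closure $\Mb^r_{g,d}$ carries a limit $g^r_d$, but the converse can fail. We decide membership in $\Mb^r_{g,d}$ for the following curves, introduced in \cite{SK}.

Let $g_1\geq g_2\geq2$ and $t\geq2$. A TCBE$(g_1,g_2;2,t)$ curve is a chain
$$X=Y_1\cup_{p_1}E_1\cup_qE_2\cup_{p_2}Y_2$$
of genus $g=g_1+g_2+2$ in which
\begin{itemize}
\item[$(i)$] $(Y_1,p_1)$ and $(Y_2,p_2)$ are general pointed curves of genera $g_1$ and $g_2$,
\item[$(ii)$] $E_i$ is an elliptic curve on which $p_i-q$ has order exactly $t$.
\end{itemize}
In $(i)$ we mean that the pair lies in a dense open subset of $\mathcal M_{g_1,1}\times\mathcal M_{g_2,1}$. This subset will not depend on $E_1$ and $E_2$, which are arbitrary.

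For $\rho=-1,-2$, Kim \cite{SK} found ranges of $t$ in which $X\in\Mb^r_{g,d}$. In the other direction, Choi and Kim \cite[Theorem 3.3]{CK} proved that $X$ has no limit $g^r_d$, so that $X\notin\Mb^r_{g,d}$, if $t\geq4$ and
\begin{equation}\label{old}
t\geq\begin{cases}g-d+2r+(g_1-g_2)+\delta_{g_1,g_2}&\text{for }\rho=-1,\\
\frac2{-\rho}\big(g-d+2r-2+(g_1-g_2)+\delta_{g_1,g_2}\big)&\text{for }\rho\leq-2.\end{cases}
\end{equation}
They showed that this is sharp for $\rho=-2$, $r\geq2$ and $g_1-g_2\leq1$, and used it to distinguish the Brill-Noether loci of codimension two. That application has since been greatly extended by Teixidor i Bigas \cite{T} and by Auel, Haburcak and Knutsen \cite{AHK}. Limit series on elliptic chains with torsion are described by tableaux in \cite{P1,T}, and dimensionally proper ones are smoothed in \cite{P1,P2,T}. Limit series on $X$ are often not dimensionally proper, and then those smoothing results do not apply.

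Consider the following condition.
\begin{itemize}
\item[$(*)$] There are Young diagrams $\mu_0\subseteq\mu_1\subseteq\mu_2$ in the $(r+1)\times(g-d+r)$ rectangle, with $|\mu_0|=g_1$ and $|\mu_2|=g_1+2-\rho$, such that for each $i=1,2$ the boxes of $\mu_i/\mu_{i-1}$ lie on diagonals which are congruent modulo $t$.
\end{itemize}
As in \cite{P1,T}, it is equivalent to the existence of a limit $g^r_d$ on $X$ (Lemma \ref{criterion}). Our main result is Theorem \ref{main}:

\smallskip
{\it Let $X$ be a TCBE$(g_1,g_2;2,t)$ curve and let $\rho<0$. Then
$$X\in\Mb^r_{g,d}\quad\Longleftrightarrow\quad\rho\geq-3\ \text{ and }(*)\text{ holds}.$$}

Together with the numerical analysis of $(*)$ in Theorem \ref{numerical}, this improves on \eqref{old} as follows. Here $r\geq1$ and $d\leq g-1$.
\begin{enumerate}
\item For $\rho\leq-4$ we have $X\notin\Mb^r_{g,d}$ for every $t$, even when $X$ carries a limit $g^r_d$.
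\item For $\rho=-1$ we have $X\in\Mb^r_{g,d}$ exactly when
$$t\leq\min\{g-d+2r-1,\ g_2+2\},$$
with one exception in genus $8$.
\item For $\rho=-2$, $r\geq2$, $g-d+r\geq12$ and $(t,g_2)\neq(3,3)$, we have $X\in\Mb^r_{g,d}$ exactly when
$$t\leq\min\big\{g-d+2r-2,\ g_2+1,\ \tfrac12(g_2+g-d+r)\big\}.$$
\item For every $\rho$, the bound on $t$ for limit series holds without the term $g_1-g_2$. For odd $\rho\leq-3$ the factor $\frac2{-\rho}$ improves to $\frac2{1-\rho}$.
\end{enumerate}
For $\rho=-3$, and for finitely many cases with $\rho=-2$, we give necessary inequalities but leave the exact answer in the form $(*)$.

To smooth $X$ when $\rho\geq-3$, we deform $E_1\cup E_2$ to a smooth curve of genus two and apply a nef version of Steffen's principal ideal theorem \cite{St}. To obstruct smoothing when $\rho\leq-4$, we show that Abel's theorem on the bridge imposes relations on the Taylor coefficients of the aspects on $Y_1$ and $Y_2$. A lemma of Petri type shows that general curves cannot satisfy them. This obstruction is in the spirit of Speyer's well-spacedness condition \cite{Sp}.

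\section{Preliminaries}

Limit series are allowed to be crude. The adjusted Brill-Noether number of a series on a pointed curve is $\rho$ minus the total ramification at the marked points. For a limit $g^r_d$, the adjusted numbers of the aspects at the nodes add up to at most $\rho$.

\begin{Theorem}[{\cite[(1.2)]{EH87}, \cite[Theorems 4.5 and 3.3]{EH86}}]\label{EH}\
\begin{enumerate}
\item A general pointed curve of genus $g$ has a $g^r_d$ with ramification at least $(\alpha_0,\dots,\alpha_r)$ if and only if $\sum_j\max\{0,\alpha_j+g-d+r\}\leq g$.
\item On a general curve with general marked points, the series with at least a prescribed ramification form a scheme which is empty or has dimension equal to the adjusted Brill-Noether number.
\item Let $B$ be a versal base for a pointed curve of compact type. The refined limit $g^r_d$'s on the fibres, including the ordinary series on smooth fibres, are parametrized by a scheme whose components have dimension at least $\dim B+\rho$.
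\end{enumerate}
\end{Theorem}

We need a standard fact about two flags.

\begin{Lemma}\label{flags}
Let $F_1\subseteq\dots\subseteq F_a$ and $G_1\supseteq\dots\supseteq G_a$ be subspaces of a vector space, with $\dim F_j\cap G_i\geq j-i+1$ for $i\leq j$. Then some $a$-dimensional subspace $V$ satisfies $\dim V\cap F_j\geq j$ and $\dim V\cap G_i\geq a-i+1$ for all $i,j$.
\end{Lemma}
\begin{proof}
Take $0\neq v\in F_1\cap G_1$, and let $m$ be maximal with $v\in G_m$. Delete $F_1$ and $G_m$ and pass to the quotient by $v$. The hypothesis then holds for $a-1$. Take the preimage of the subspace given by induction.
\end{proof}

Steffen \cite{St} bounds the codimension of the image of a degeneracy locus under an ampleness hypothesis. We need the following variant.

\begin{Lemma}\label{nef}
Let $f:Z\to B$ be a projective, surjective, generically finite morphism of irreducible varieties. Let $\mathcal E$ be a bundle of rank $k$ on $Z$ which is nef on every fibre, and let $\sigma$ be a section. Then every component of $f(\{\sigma=0\})$ has codimension at most $k$.
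\end{Lemma}
\begin{proof}
Suppose that a component has codimension $n>k$. Cut $B$ by general hyperplanes, shrink it, and pass to a component of $Z$. We may then assume that $B$ is affine of dimension $n$ and that $f(\{\sigma=0\})$ is a point $o$. After blowing up, $Z$ is smooth and the zero scheme of $\sigma$ is a divisor $G\neq0$. The bundle $Q=\mathcal E/\mathcal O(G)$ is nef on fibres.

Let $H$ be ample on $Z$. Since $f_*\mathcal O(-H)\neq0$, we can write $-H\sim F+F'$ with $F,F'$ effective, where $F$ lies over $o$ and no component of $F'$ does. Adding the divisor of a function vanishing at $o$, we may assume that $F$ contains the support of $G$. Write $F=\sum F_i$, the $F_i$ being multiples of distinct prime divisors, and $G=\sum n_iF_i$ with $n_i\in\mathbb Q_{\geq0}$.

A Chern class of a nef bundle, multiplied by a power of $H$, has nonnegative degree on complete effective cycles \cite[Theorem 8.2.1]{L}. Let $j$ be maximal with $G\cdot c_j(Q)H^{n-1-j}>0$. Then $0\leq j\leq k-1\leq n-2$. Put $\gamma=c_j(Q)H^{n-2-j}$. By maximality,
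$$G^2\gamma=G\cdot\big(c_{j+1}(\mathcal E)-c_{j+1}(Q)\big)H^{n-2-j}\geq0.$$
This contradicts
$$G^2\gamma=\sum_in_i^2F_iF\gamma-\sum_{i<l}(n_i-n_l)^2F_iF_l\gamma\leq-\sum_in_i^2F_iH\gamma<0.\qedhere$$
\end{proof}

Let $L$ be a line bundle on a smooth pointed curve $(Y,p)$. Put $U=H^0(Y\setminus p,L)$ and $U'=H^0(Y\setminus p,K\otimes L^{-1})$. A \emph{double relation} is a nonzero $T\in U\otimes U'$ which vanishes to order at least two along the diagonal of $Y\times Y$. Let $\ord_pT$ be the least total degree in the Laurent expansion of $T$ at $(p,p)$.

If $T$ is written in bases with distinct orders at $p$, then $\ord_pT$ is the least order of a term. At least three terms have this order, because the leading form of $T$ has a double zero on the diagonal. The next proof follows the degeneration method of \cite{EH83}; see also \cite{F}.

\begin{Lemma}\label{petri}\
\begin{enumerate}
\item If $(Y,p)$ is general of genus at least $2$, then $\ord_pT\leq-5$ for every $L$ and every double relation $T$.
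\item Let $(Y',p')$ be as in $(1)$, and let $(C,p',p)$ be any smooth two-pointed curve of genus $2$. On smooth pointed curves $(Y,p)$ near $(Y'\cup_{p'}C,p)$, every double relation has $\ord_pT<0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Twisting by $p$, we may fix $\deg L$. Failure of either conclusion is then a constructible condition, so we can argue with one-parameter families.

Let $(Y,p)$ degenerate to $Y'\cup_{p'}C$ with $p\in C$. Suitable rescalings of $T$ tend to double relations $T'$ on $Y'$ and $T_C$ on $C$, the latter with poles allowed at both $p$ and $p'$. We have
\begin{equation}\label{node}
\ord_pT_C\geq\ord_pT,\qquad\ord_{p'}T'+\ord_{p'}T_C\geq-2.
\end{equation}
For the second inequality, write the node as $zw=s$, with $z$ on $C$, and expand $T=\sum c_{mn}z^m\tilde z^n\,d\tilde z/\tilde z$. The terms surviving on $C$ minimize the valuation of $c_{mn}$, and those surviving on $Y'$ minimize that of $c_{mn}s^{m+n}$. So $m+n$ is no larger for the latter than for the former. Their orders at $p'$ are $m+n-1$ on $C$ and $-m-n-1$ on $Y'$.

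Write $T_C$ in bases having distinct orders at both $p$ and $p'$. If $C$ has genus two, the two orders of any term add up to at most $2$. With \eqref{node}, this shows that (1) implies (2).

Next let $C$ be elliptic, with $p-p'$ not torsion. In each basis, at most one element has its divisor supported on $\{p,p'\}$. One of the terms of least order at $p$ avoids both of these elements, so $\ord_pT_C+\ord_{p'}T_C\leq-2$. Hence $\ord_{p'}T'\geq\ord_pT$, and (1) reduces by induction to genus two.

In genus two take $\deg L=1$, and suppose that $\ord_pT\geq-4$. Up to exchanging $U$ and $U'$, their pole orders are both $1,2,3,\dots$, or both $0,2,3,\dots$, or $-1,2,3,\dots$ and $0,1,3,4,\dots$. In each case the pairs with sum at most $4$ are covered by three rows and columns. So $T$ has rank exactly three, say $T=\sum_{i=1}^3\sigma_i\otimes\tau_i$. The maps $(\sigma_i)$ and $(\tau_i)$ parametrize dual plane curves, and their degrees are at most $5$ and $6$ respectively.

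By Pl\"ucker's formula, a plane quartic or quintic of geometric genus two has class at least $8$. So both maps are double covers of conics. As $p$ is not a Weierstrass point, the two spans have pole orders $m-2,m-1,m$ and $m'-2,m'-1,m'$, where $m,m'\geq3$. Three leading terms force $m+m'-2\leq4$. Thus $L(3p)\cong K^2\cong K\otimes L^{-1}(3p)$ and $6p\sim3K$, which is false for general $p$.
\end{proof}

Let $(L,V)$ be a series with set of vanishing orders $R$ at $p$. Choose a local parameter $z$ and a frame of $L$ at $p$. Then $V$ has a unique basis of the form
$$z^i+\sum_{j>i,\ j\notin R}c_{ij}z^j\qquad(i\in R).$$
We call it the \emph{echelon basis}, and we call $c_{ij}$ a \emph{coordinate of weight} $j-i$.

\begin{Lemma}\label{coord}\
\begin{enumerate}
\item Let $g\geq2$, and fix $d$ and $R$. Over a dense open subset of $\mathcal M_{g,1}$, consider the space of all $(Y,p,L,V)$ together with sufficiently high jets of a parameter and a frame. It is a finite union of smooth strata, on each of which the coordinates of weight at most $3$ have independent differentials.
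\item Among the curves $(Y,p)$ of Lemma \ref{petri}\,$(2)$, those having a $g^r_d$ with adjusted Brill-Noether number at most $-k$ have codimension at least $k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $S$ be the set of orders of $U\subset\mathbb C((z))$. Then $U$ has a basis $\sigma_i=z^i+\sum_{j\notin S}a_{ij}z^j$, $i\in S$. Such a basis persists for nearby data, and the set of orders remains $S$ exactly where $a_{ij}=0$ for all $j<i$. By Serre duality, $U'$ is the annihilator of $U$ under the residue pairing. It has the basis
$$\tau_j=\Big(z^{-j-1}-\sum_{i\in S,\ i<j}a_{ij}z^{-i-1}\Big)dz\qquad(j\notin S).$$

Regluing at $p$ by an operator $D=f_0+f_1\partial_z$, with $f_0,f_1\in\mathbb C((z))$, gives a first-order deformation of the curve, bundle, parameter and frame \cite{ADKP}. It changes $a_{ij}$ by $\pm\Res(D\sigma_i\cdot\tau_j)$. So a dependence $\sum\lambda_{ij}da_{ij}=0$ gives $\sum\lambda_{ij}\sigma_i\tau_j=\sum\lambda_{ij}\sigma_i'\tau_j=0$. That is, $\sum\lambda_{ij}\sigma_i\otimes\tau_j$ is a double relation. Its terms have orders $i-j-1$.

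In case (1), it follows that the $a_{ij}$ with $j-i\leq3$ have independent differentials. Stratify by $S$. The choices of $V$ form an affine space with coordinates $c_{ij}$, $j\in S\setminus R$. For $j\notin S$ we have $c_{ij}=a_{ij}+\sum_lc_{il}a_{lj}$, summed over $l\in S\setminus R$ with $i<l<j$. This proves (1).

In case (2), the $a_{ij}$ with $j<i$ have independent differentials. Their number is $\sum_{i\in S}h^1(L(-ip))$, which is at least $g(Y)+k$ by Riemann-Roch. Forgetting $L$ lowers the codimension by at most $g(Y)$.
\end{proof}

\section{Limit linear series on a TCBE$(g_1,g_2;2,t)$ curve}

From now on $X$ is a TCBE$(g_1,g_2;2,t)$ curve, and
$$a=r+1,\qquad b=g-d+r,\qquad k=-\rho=ab-g>0.$$
We convert a vanishing order $n$ at a node into a \emph{position} as follows.
$$\begin{array}{c|c|c|c}
Y_1\text{ at }p_1&E_i\text{ at its left node}&E_i\text{ at its right node}&Y_2\text{ at }p_2\\\hline
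n+g_1+a-d&g_1+r+i-n&n+g_1+a+i-d&g_1+a+2-n
\end{array}$$
Let $u_0<\dots<u_r$ and $v_0<\dots<v_r$ be the positions of the aspects on $Y_1$ and $Y_2$, and let $\gamma_1,\gamma_2\geq0$ be their adjusted Brill-Noether numbers. Then $\gamma_1=g_1-\sum(u_j-j-1)$ and $\gamma_2=g_2-\sum(b-v_j+j+1)$. Therefore
\begin{equation}\label{total}
\sum_j(v_j-u_j)=k+2+\gamma_1+\gamma_2.
\end{equation}

\begin{Lemma}[{cf.\ \cite{P1,T}}]\label{criterion}
The curve $X$ carries a limit $g^r_d$ if and only if $(*)$ holds.
\end{Lemma}
\begin{proof}
Follow the $j$-th position of a limit series from left to right. By compatibility it does not increase across a node. Across $E_i$ it increases by at most one. An advance from $e$ to $e+1$ forces the line bundle on $E_i$ to be given by a divisor supported at the nodes, with multiplicity $g_1+r+i-e$ at the left one. So the positions which advance across $E_i$ are congruent modulo $t$.

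To positions $u_0<\dots<u_r$ attach the diagram with row lengths $u_j-j-1$, truncated to $[0,b]$. An advance from $e$ can only add a box on the $e$-th diagonal. Let $\Lambda_0,\Lambda_1,\Lambda_2$ be the diagrams at $Y_1$, at the right node of $E_1$, and at $Y_2$. By Theorem \ref{EH}\,(1), $|\Lambda_0|\leq g_1$ and $|\Lambda_2|\geq ab-g_2=g_1+2-\rho$. Refine the chain $\Lambda_0\subseteq\Lambda_0\cup\Lambda_1\subseteq\Lambda_0\cup\Lambda_1\cup\Lambda_2$ one box at a time, and keep the part between the sizes $g_1$ and $ab-g_2$. This gives $(*)$.

Conversely, let $\mu_0,\mu_1,\mu_2$ prescribe the positions at $p_1,q,p_2$. Theorem \ref{EH}\,(1) gives the aspects on the $Y_i$. On $E_i$, take the line bundle which allows the required advances. Two adjacent positions never both advance, so Riemann-Roch gives the hypothesis of Lemma \ref{flags} for the two vanishing flags. That lemma provides the aspect on $E_i$.
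\end{proof}

Encode a diagram by the \emph{word} of $a$ ones and $b$ zeros whose ones are at its positions. The \emph{size} of the word, that is, the number of boxes, counts the pairs in which a zero precedes a one. A \emph{move at the edge $e$} changes $10$ in the places $e,e+1$ into $01$. A \emph{round} is a set of moves at edges congruent modulo $t$.

Condition $(*)$ says that some word of size $g_1$ admits two successive rounds with $k+2$ moves in all. These moves are at distinct edges. Reading the final word backwards, we may replace $g_1$ by $g_2$ in this statement. Both $(*)$ and $\Mb^r_{g,d}$ are symmetric in $a$ and $b$.

\begin{Theorem}\label{numerical}
Assume $2\leq a\leq b$.
\begin{enumerate}
\item If $X$ carries a limit $g^r_d$, then
$$t\leq\begin{cases}\frac2{-\rho}(g-d+2r-2)&\text{for even }\rho,\\[2pt]
\frac2{1-\rho}(g-d+2r-1)&\text{for odd }\rho.\end{cases}$$
For each $\rho<0$ and $t\geq4$ there are cases of equality.
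\item For $\rho=-1$, a limit $g^r_d$ exists if and only if $t\leq\min\{a+b-2,g_2+2\}$ and $(a,b,t,g_2)\neq(3,3,3,3)$.
\item For $\rho=-2$, existence implies $t\leq\min\{a+b-3,\ g_2+1,\ \frac{g_2+b}2\}$. The converse holds if $a\geq3$, $b\geq12$ and $(t,g_2)\neq(3,3)$. For $a=2$, existence is equivalent to $g_2+1-mt\in2\mathbb Z_{\geq0}$ for some $m\geq1$.
\item For $\rho=-3$, existence implies $a\geq3$, $2t\leq a+b-2$ and $g_2\geq\max\{2t-2,3t-a-2\}$. If the first two inequalities hold and $3\leq t\leq b-2$, the bound on $g_2$ is attained.
\end{enumerate}
\end{Theorem}
\begin{proof}
We use initial words of size $g_2$. A word with two blocks $10$ at distance $n$ has size at least $n-1$. Indeed, count the pairs, within the stretch from one block to the other, which use the zero of the first block or the one of the second.

(1) There are $k+2$ edges in $[1,a+b-1]$, lying in at most two classes. For odd $k$, some class contains at least $(k+3)/2$ of them. For even $k$, either some class contains at least $k/2+2$, or both contain $k/2+1$. The bounds follow. The words $(10^{t-1})^m100$ and $(10^{t-1})^m10$ give equality for $k=2m$ and $k=2m-1$.

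(2) Some round has two moves and is applied to a word of size at most $g_2+1$. So the inequality is necessary. Conversely, it suffices to find a word of size $g_2$ or $g_2+1$ with two blocks $10$ at distance $t$. The sizes of words with two such blocks have minimum $t-1\leq g_2+1$ and maximum $ab-1-t\geq g_2$.

Shifting both blocks past one letter changes the size by at most two. Exchanging adjacent letters outside the blocks changes it by at most one. Two consecutive letters separated by a block can be made adjacent by shifting, unless $t=3$ and $a+b=6$. Outside that case these operations connect all the words, so their sizes never skip two consecutive integers. In that case the sizes are $2,4$ for $a=2$, and $2,5$ for $a=3$. This gives the exception.

(3) Either a round with at least two moves is applied to the initial word, or a round with three moves is applied to a word of size $g_2+1$. Both give $g_2\geq t-1$.

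To prove $g_2\geq2t-b$ we may assume $t\geq b\geq3$. The edges are then $e,e+t,f,f+t$. If $|e-f|>1$, the initial word has four disjoint blocks $10$. The two sets of $t-1$ pairs counted above have at most one pair in common, so $g_2\geq2t-3$. If $|e-f|=1$, the word contains $100\,w\,100$ or $110\,w\,110$, with $w$ of length $t-3$. Then $w$ has at most $b-4$ zeros, respectively $a-4$ ones, and the size is at least $2t-b$, respectively $2t-a$.

For $a=2$, both rows gain a box in each round. So the initial diagram has rows $y+mt-1$ and $y$, which gives the stated criterion.

Now let $a\geq3$, $b\geq12$ and $t\geq4$, and assume the inequality. Consider the words $w'\,100\,w\,100\,0\cdots0$, where $w$ has $j-2$ ones and $t-1-j$ zeros, and $w'$ has $a-j$ ones and $y$ zeros. They exist for
$$j_y:=\max\{2,y+t+3-b\}\leq j\leq J:=\min\{a,t-1\}.$$
Their sizes fill the interval $I(j,y)$ which starts at $l(j,y)=t+j-3+jy$ and has length $(j-2)(t-1-j)+(a-j)y$. For fixed $y$ these intervals leave no gaps, since $l(j+1,y)-l(j,y)=y+1$.

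By assumption $j_0\leq J$ and $l(j_0,0)\leq g_2$. Take $y$ maximal with $j_y\leq J$ and $l(j_y,y)\leq g_2$. Suppose that $g_2$ lies above all the intervals for this $y$, and put $j=j_{y+1}$. Recall that $g_2\leq(ab-4)/2$.
\begin{itemize}
\item If $j>a$, then $y=a+b-3-t$, and the endpoints of $I(a,y)$ have sum $ab-4+ay\geq2g_2$. This is a contradiction.
\item If $j\geq\max\{3,t-2\}$, then $y\geq b-6$. So $g_2>ay\geq ab/2$, a contradiction.
\item Otherwise $j\leq J$, and maximality gives $g_2\leq l(j,y)+j-1$. If $3\leq j\leq t-3$, this number lies in $I(j,y)$. If $j=2$, it is at most $l(3,y)$. Both are contradictions.
\end{itemize}
For $t=2,3$, apply this result to $2t$. The cases which remain are $(t,g_2)=(2,2),(3,2),(3,4)$. For these use $(2)\subset(2,1)\subset(3,2,1)$, $(2)\subset(3,1)\subset(4,2)$ and $(3,1)\subset(4,2)\subset(5,3)$.

(4) Some round has at least three moves and is applied to a word of size at most $g_2+2$. This word contains $10\,w\,10\,w'\,10$, with $w,w'$ of length at least $t-2$. If $w$ has $y$ zeros and $w'$ has $x$ ones, the size is at least $2t-1+x+y$, and $y\geq t+1-a$. So $g_2\geq\max\{2t-3,3t-a-2\}$.

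If $g_2=2t-3$, then the word has just two blocks $01$, at distance $2t-2$, and both come from the first round. This forces $t=2$ and $g_2=1$, which is excluded. Finally, put $y=\max\{0,t-a\}$. The word $1\cdots1\,10\,1^{t-3-y}0^y\,100\,0^{t-3}\,100\,0\cdots0$ has size $2t-2+y$ and admits rounds of two and three moves.
\end{proof}

\section{Smoothing for $\rho\geq-3$}

Put $C_0=E_1\cup E_2$. On any deformation of $(C_0,p_1,p_2)$, let $\delta$ be the class of $p_1-p_2$ in the Jacobian. At $C_0$ it is $(p_1-q,\,q-p_2)\in E_1\times E_2$. The locus $t\delta=0$ has dimension at least three, and its singular members depend on two parameters. So $C_0$ is a limit of smooth curves $(C,p_1,p_2)$ on which $\delta$ has order $t$.

Fix such a $C$ close to $C_0$, and put $X_C=Y_1\cup_{p_1}C\cup_{p_2}Y_2$. For the theta divisor $\Theta\cong C$ we have:
\begin{equation}\label{theta}
\text{the $t$ translates $\Theta+e\delta$ meet transversally in pairs, and no three meet.}
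\end{equation}
Indeed, this is an open condition. It holds at $C_0$, where each translate consists of a horizontal and a vertical curve in $E_1\times E_2$, and all these curves are distinct.

For a line bundle $L$ of degree $d$ on $C$, or on a nearby curve, put
$$L(u,v)=L\big(-(g_1+a-u)p_1-(d-g_1-a-2+v)p_2\big).$$
It has degree $2+u-v$. Its sections are those compatible with position $u$ on $Y_1$ and position $v$ on $Y_2$.

\begin{Lemma}\label{lower}
If $(*)$ holds, then $X_C$ lies on a subvariety of $\Mb_g$ of codimension at most $k$ whose members near $X_C$ carry a limit $g^r_d$.
\end{Lemma}
\begin{proof}
We may assume that the two rounds are nonempty and lie in distinct classes $c,c'$ modulo $t$. Otherwise all $k+2$ moves are available in the initial word and lie in one class $c$. If a move of another class is available, make it after $k+1$ of the given ones. If not, make $k+1$ moves, two of them at consecutive available edges $e<e'$. This creates a move at $e+1$ or at $e'-1$, which we use as the second round.

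Let $D$ be the set of the $k+2$ edges, and let $u_j,v_j$ be the positions of $\mu_0,\mu_2$. Choose $L$ on $C$ with $L(e,e+1)$ effective for $e\equiv c,c'$. If $c'\equiv c+1$, do this by taking $L(c,c+2)=\mathcal O_C$. If $c'\equiv c-1$, take $L(c,c)=K_C$. These two choices agree for $t=2$, where $2p_2\sim K_C$.

\emph{Step 1: adding $k$ parameters.} Choose general points $x_1,y_1,\dots,x_k,y_k$ of $C$. For nearby pointed curves $C'$, line bundles $N$ and $h\in\mathbb C^k$, use local frames to define
$$H_h(N)=\Big\{\sigma\in H^0\big(N(\textstyle\sum x_i)\big):\ \Res_{x_i}\sigma=h_i\sigma(y_i)\text{ for all }i\Big\}.$$
This is the kernel of a map of vector bundles of index $\chi(N)$, and $H_0(N)=H^0(N)$. We solve
\begin{equation}\label{rank}
\dim H_h(L'(u_j,v_i))\geq j-i+1\qquad(i\leq j)
\end{equation}
for $(L',h)$ near $(L,0)$.

For $e\in D$, the condition $H_h(L'(e,e+1))\neq0$ is one equation. Let $\sigma_e$ and $\tau_e$ span $H^0(L(e,e+1))$ and $H^0(K_C\otimes L(e,e+1)^{-1})$. Up to signs, the differential of this equation in $(L',h)$ is $\big(\sigma_e\tau_e,(\sigma_e(y_i)\tau_e(x_i))_i\big)$. By \eqref{theta}, the products $\sigma_e\tau_e$ span $H^0(K_C)$.

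Regard $\sigma_e,\tau_e$ as rational sections of $L$ and $K_C\otimes L^{-1}$. Up to constants independent of $e$, their orders at $p_1$ lie in $\{-e,-e+1\}$ and $\{e,e+1\}$. Two edges can give the same pair of orders only if $L(e+1,e+2)=\mathcal O(p_1)$ and $L(e,e+1)=K_C(-p_1)$. This would give $K_C\sim p_1+p_2$, which is false near $C_0$. So the tensors $\sigma_e\otimes\tau_e$ are independent.

Their combinations with zero product form a space of dimension $k$, on which evaluation at the $k$ general pairs $(y_i,x_i)$ is injective. Hence the $k+2$ equations have independent differentials. They have a unique solution $(L',h)$ near $(L,0)$ on each nearby pointed curve $C'$.

Condition \eqref{rank} follows from the index unless the rows $i,\dots,j$ of $\mu_2/\mu_0$ share a column. A rectangle in $\mu_2/\mu_0$ has at most two boxes. A single box gives one of the equations just solved. Two boxes, at edges $e,e+1$, give either $H_h(L'(e,e+2))\neq0$ with $e\equiv c$, or $\dim H_h(L'(e+1,e+1))\geq2$ with $e+1\equiv c$. Such a condition holds at $(L,0)$ and has codimension at most two. It implies the two equations for $e$ and $e+1$, so it is locally equivalent to them. Thus our solution satisfies \eqref{rank}.

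\emph{Step 2: a generically finite family.} By Lemma \ref{flags}, $H_h(L')$ contains a series $V$ of dimension $r$ and degree $d+k$ with at least the prescribed vanishing at $p_1,p_2$. It satisfies
\begin{equation}\label{secant}
\dim V(-x_i-y_i)\geq r\qquad(1\leq i\leq k).
\end{equation}
Each condition in \eqref{secant} has expected codimension $r$. So the expected dimension of the space of such series on $C'$ is $-k+k(r+1)-kr=0$.

When $y_i$ tends to $x_i$, condition \eqref{secant} becomes a ramification condition. By Theorem \ref{EH}\,(2) and semicontinuity, a general pointed curve $C'$ therefore has finitely many such series. For the same reason their vanishing at $p_1,p_2$ is exactly the prescribed one, and equality holds in \eqref{secant}.

On the $Y_i$, take aspects with positions $u_j$ and $v_j$ and add the base divisors $kp_i$. We obtain a refined limit $g^r_{d+k}$ on $Y_1\cup C'\cup Y_2$ which is isolated among those satisfying \eqref{secant}. Let $B$ be a versal base for $(X_C,x_1,y_1,\dots,x_k,y_k)$. By Theorem \ref{EH}\,(3), this limit series belongs to a family of series satisfying \eqref{secant} which is dominant and generically finite over $B$.

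\emph{Step 3: removing the parameters.} Let $\mathcal J\to B$ parametrize line bundles $N$ of degree $d+k$ on the component containing the marked points and of degree zero on the others. Let $\mathcal P\to\mathcal J$ parametrize $k$-tuples of lines $\ell_i\subset N_{x_i}\oplus N_{y_i}$. It is projective over $B$, and $h_i$ is an affine coordinate for $\ell_i$. On a fibre of $\mathcal J$, the two summands are algebraically equivalent line bundles. So the divisors $\{h_i=0\}$ are nef on the fibres of $\mathcal P\to B$.

Map the families of Step 2 to $\mathcal P$, taking for $\ell_i$ the image of $V$. Letting $C'$ tend to $C$, we see that the closure $Z$ of one of these finitely many images contains the point $(L(\sum x_i),h=0)$ over $X_C$. By Lemma \ref{nef}, the image of $Z\cap\{h=0\}$ in $B$ has codimension at most $k$ at $X_C$. Each curve in this image has a limit $g^r_{d+k}$ with base points at $x_1,\dots,x_k$. Removing them gives a limit $g^r_d$.
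\end{proof}

\begin{Lemma}\label{boundary}
If $k\leq3$, the singular curves near $X_C$ which carry a limit $g^r_d$ have codimension at least $k+1$ in $\Mb_g$.
\end{Lemma}
\begin{proof}
If one node remains, one component is a general pointed curve. The aspect on the other has adjusted number at most $-k$, and Lemma \ref{coord}\,(2) applies.

If both nodes remain, we must show that the middle curve $(C',p_1,p_2)$ lies in codimension at least $k-1$. This is trivial for $k=1$, and follows from Theorem \ref{EH}\,(2) for $k=2$. For $k=3$ we show that $t\delta=0$ on $C'$.

Let $L'$ be the line bundle of the middle aspect. If $u_j\leq e<v_j$, then $L'(e,e+1)$ is effective. No $e$ occurs for two indices $j$, since a bundle of degree one on $C'$ has at most one section. By \eqref{total}, $L'(e,e+1)\in\Theta$ for at least five integers $e$.

Suppose that such curves with $t\delta\neq0$ tend to $C$. Pass to a subsequence on which the five integers are fixed, and on which $L'$ and the direction of the small vector $t\delta$ converge. Let $\omega\neq0$ be a differential on $C$ annihilating the limit direction. If $m$ of the integers lie in one class modulo $t$, then a line in that direction has contact at least $m$ with $\Theta$. So $\omega$ vanishes to order at least $m-1$ at the corresponding point of $C$. Distinct classes give distinct points, and by \eqref{theta} there are at most two classes. Then $\omega$ has at least three zeros, which is impossible.
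\end{proof}

\section{The obstruction for $\rho\leq-4$ and the main theorem}

Suppose that $X$ is the limit of smooth curves $X_\varepsilon$ carrying a $g^r_d$ $(L,V)$, where $\varepsilon$ is a parameter on a disc. The symbols $O$, $o$ and $\asymp$ refer to $\varepsilon\to0$. The maximum of several germs in $\varepsilon$ means one of least vanishing order. The \emph{mirror} of a statement is obtained by exchanging the two ends of $X$.

\subsection*{Abel's theorem on the bridge}
Choose any parameters $z_i$ on $Y_i$ at $p_i$, and any frames of the two aspects there. The curve $X_\varepsilon$ is obtained by plumbing deformations of $Y_1$ and $Y_2$ to a deformation $C_\varepsilon$ of $C_0$, by $z_iw_i=s_i(\varepsilon)$. Let $s(\varepsilon)$ be the smoothing parameter of $q$.

Take a basis $\omega_1,\omega_2$ of the differentials on $C_\varepsilon$, with $\omega_1(p_2)=\omega_2(p_1)=0$ and $\omega_i$ nonzero on $E_i$. We choose $w_i$ so that $\omega_i=dw_i$. We use $\xi_i=\int\omega_i$ as coordinates near the origin of the Jacobian, and write $t\delta=\tau=(\tau_1,\tau_2)=o(1)$.

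The form $\omega_1$ has no period around the neck at $q$. Seen from $E_2$, its polar part at $q$ is therefore, to leading order, a double pole of size $s$. Its regular part cannot be larger, since a nonzero holomorphic form on $E_2$ does not vanish at $p_2$. Thus, with origin $q$ on $E_2$,
\begin{equation}\label{wp}
\omega_1/(s\omega_2)\ \text{ tends to a nonzero multiple of }\wp-\wp(p_2).
\end{equation}

Write $\omega_1=s(\eta_1w_2+\eta_2w_2^2+\cdots)dw_2$ near $p_2$. Put $h=2$ if $t\geq3$ and $h=3$ if $t=2$. Then $\eta_{h-1}$ is a unit. If $t=2$, then $\eta_1$ vanishes on the smooth locus $\tau=0$ in the deformation space of $(C_0,p_1,p_2)$, because $p_2$ is a Weierstrass point there. Moving $p_2$ on $E_2$ in \eqref{wp} gives
\begin{equation}\label{eta}
\eta_1=-\eta_2\tau_2(1+o(1))+O(\tau_1)\qquad(t=2).
\end{equation}

Let $\sigma$ be a nonzero section of $V$, meromorphic in $\varepsilon$. Up to scalars, write its limits on $Y_1$ and $Y_2$ as
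$$z_1^\alpha(1+Az_1+\cdots),\qquad z_2^\beta\exp(Bz_2+B_2z_2^2+B_3z_2^3+\cdots).$$
If $u,v$ are the positions of $\alpha,\beta$, we write $\sigma:u\to v$. The zeros of $\sigma$ which tend to $C_0$ form a divisor $D_\sigma$ on $C_\varepsilon$, of degree $\alpha+\beta-d=2+u-v$. If such a zero $y$ tends to $p_2$, then $z_2(y)\to0$, so $s_2=o(w_2(y))$.

There is a section $\zeta$ of the Jacobian, independent of $\sigma$, such that
\begin{equation}\label{abel}
[D_\sigma-(\deg D_\sigma)p_2]=\zeta+u\delta+\Phi,
\end{equation}
where $\Phi=(\Phi_1,\Phi_2)$ satisfies
\begin{align*}
\Phi_1&=s_1(A+o(1))+s\big(\eta_1s_2^2(B_2+o(1))+\eta_2s_2^3(B_3+o(1))+O(s_2^4)\big),\\
\Phi_2&=s_2(B+o(1))+O(ss_1^2).
\end{align*}
To see this, write $\sigma=z_1^\alpha e^{\varphi}$ and $\sigma=z_2^\beta e^{\psi}$ on small fixed circles in $Y_1$ and $Y_2$. The quotient $\sigma/\sigma'$ of two sections is a meromorphic function on the part of $C_\varepsilon$ between these circles. By Abel's theorem, the class of $D_\sigma-D_{\sigma'}-(\alpha-\alpha')p_1-(\beta-\beta')p_2$ is the functional
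$$\omega\mapsto\Res_{w_1}\big((\varphi-\varphi')\omega\big)+\Res_{w_2}\big((\psi-\psi')\omega\big).$$
Substituting $z_i=s_i/w_i$ gives \eqref{abel}.

Let $c$ and $c'$ be the classes of the positions which the limit line bundles allow to advance across $E_1$ and $E_2$, as in Lemma \ref{criterion}, when these classes exist. With $n=g_1+a-u$, the value of $\zeta+u\delta$ at $\varepsilon=0$ is
$$\big(L_{E_1}(-np_1-(d-n)q),\ L_{E_2}(-nq-(d-n)p_2)\big).$$
Its first entry is trivial exactly for $u\equiv c$, and its second exactly for $u+1\equiv c'$. Passing to a residual series preserves $\rho$ and changes the sign of $c'-c$. So we may and do assume that
\begin{equation}\label{dual}
c'\not\equiv c-1\quad\text{unless }t=2.
\end{equation}

\subsection*{Good edges}
The two aspects give two lattices in $V$, each with a complete flag in its reduction. By the Iwahori-Bruhat decomposition, $V$ has a basis whose limits have distinct orders on $Y_1$ and distinct orders on $Y_2$. Fix such a basis.

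A basis section $u\to v$ \emph{crosses} the edge $e$ forwards if $u\leq e<v$, and backwards if $v\leq e<u$. By \eqref{abel}, a section which moves forwards is either $u\to u+1$ with $u\equiv c$ or $c'$, or $u\to u+2$ with $u\equiv c$ and $u+1\equiv c'$. So each edge is crossed forwards at most once.

Call an edge $e$ \emph{good} if it is crossed forwards, by a section $\sigma_e$, and is not crossed backwards. Let $I$ be the set of good edges. By \eqref{total},
\begin{equation}\label{good}
|I|\geq k+2+\gamma_1+\gamma_2.
\end{equation}
We use the following fact and its mirror.
\begin{itemize}
\item[(F)] If $e\in I$ and $e\equiv c$, then $\sigma_e$ starts at $e$, and its coefficient $A$ is a coordinate of weight one. If $\sigma_e$ ends at $e+1$ and the edge $e-1$ is not crossed forwards, then $B$ is also such a coordinate.
\end{itemize}
For the first claim, we show that no basis section starts at $e+1$. Such a section would span with $\sigma_e$ a pencil with positions $\{e,e+1\}$ on $Y_1$ and $\{e+1,e+2\}$ on $Y_2$. The upper position would have to advance across $E_1$, whereas $e+1\not\equiv c$. For the second claim, a basis section ending at $e$ would start below $e$, since $e$ is good. Distinct edges give distinct coordinates.

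\begin{Lemma}\label{taylor}
Let $G(\xi)$ depend holomorphically on $(\xi,\varepsilon)$ near the origin, and suppose that $G''$ and $G'''$ do not both vanish there. Let $f_0,\dots,f_4$ be germs in $\varepsilon$ with $f_3,f_4=o(1)$, and put
$$\Psi(j)=f_0+jf_1-f_2G(f_3+jf_4)=\sum\Psi_ij^i.$$
If $\Psi(j)=O(\kappa)$ for four integers $j$, then all $\Psi_i=O(\kappa)$, and $\Psi/\kappa$ tends to a polynomial of degree at most $3$. The degree is at most $2$ if $G''$ does not vanish at the origin.
\end{Lemma}
\begin{proof}
The terms of degree at least four contribute $O(f_2f_4^4)$, which is negligible against $\max(\Psi_2,\Psi_3)$. Now invert a Vandermonde matrix. If $G''\neq0$, then $\Psi_3$ is negligible against $\Psi_2$.
\end{proof}

\begin{Lemma}\label{obstruction}
Suppose that $|I|\geq6$. The coordinates of weight at most $3$ of the aspects on $Y_1$ and $Y_2$ lie in an algebraic set $\Sigma$ of codimension at least $|I|-5$. This set depends only on $t,c,c'$ and the positions of the basis sections.
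\end{Lemma}
\begin{proof}
In each of finitely many cases we find a system of equations depending on auxiliary constants. The number of independent equations will exceed the number of constants by at least $|I|-5$. We take for $\Sigma$ the closure of the union of the solution sets.

Let $m$ be the number of good edges in the class $c$, and put $m'=|I|-m$. Represent $c$ by an integer and write $e=c+jt$. The letters $A,B,B_2,B_3$ refer to the section under consideration. The letter $P$ denotes a polynomial of degree at most three, independent of $j$.

Suppose first that $c'\not\equiv c$. At $\varepsilon=0$ we have $\zeta+c\delta=[y_0-p_2]$ with $y_0\in E_2\setminus q$. With origin $q$, we have $y_0=(c'-c)p_2$ if $c'$ exists, and otherwise $y_0$ is not a multiple of $p_2$. Extend $y_0$ to a section $y_*$, and put $x=(x_1,x_2)=\zeta+c\delta-[y_*-p_2]$.

Near $y_*$, the curve $\{[y-y_*]\}$ is a graph $\xi_1=sG(\xi_2)$ with $G(0)=0$, and $G'$ is described by \eqref{wp}. So Lemma \ref{taylor} applies to $G$. At the origin, $G'=0$ only if $y_0=\pm p_2$, and $G''=0$ only if $y_0$ has order two. For each good $e\equiv c$, the point $\xi=x+j\tau+\Phi$ lies on this graph by \eqref{abel}. Hence
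\begin{equation}\label{graph}
\begin{split}
\Psi(j)&:=x_1+j\tau_1-sG(x_2+j\tau_2)\\
&\phantom{:}=-s_1(A+o(1))+ss_2(G'(0)B+o(1)).
\end{split}
\end{equation}

\medskip\noindent{\bf (Case 1)} $c'\not\equiv c,c+1$, or one of the two classes does not exist.

Passing to the mirror if necessary, we have either $m'\leq1$ or $m,m'\geq2$. By \eqref{dual}, $G'(0)$ is a unit, and (F) applies to both $A$ and $B$. Put $\kappa=\max(s_1,ss_2)$. If $m\geq4$, then \eqref{graph} and Lemma \ref{taylor} give $m$ independent equations
\begin{equation}\label{linear}
\kappa_1A+\kappa_2B=P(j),\qquad(\kappa_1:\kappa_2)\in\mathbb P^1.
\end{equation}
They involve five constants. This settles the case $m'=0$.

Let $m'=1$, and let $e'\equiv c'$ be the good edge. We must reduce the number of constants to four. This is clear unless $\deg P=3$. In that case $y_0$ has order two and $s\tau_2^3\asymp\kappa$, so that $s_1,s_2=o(\tau_2)$. Take $y_*$ to be a Weierstrass point. Then $G$ is odd.

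The zero $y'$ of $\sigma_{e'}$ tends to a point $y_0'\in E_1$ with $[y_0'-y_0]=(e'-c)\delta$. It follows that $e'-c\equiv t/2$, and that $y_0'$ is the limit of a Weierstrass point $y_*'$. Put $j'=(e'-c)/t$. The $2$-torsion sections $[y'_*-y_*]$ and $(e'-c)\delta-j'\tau$ agree at $\varepsilon=0$, hence everywhere. So $[y'-y'_*]=x+j'\tau+\Phi$, and its second coordinate is $O(s)$ times its first.

From $\Psi_0,\Psi_1=O(\kappa)$ we get $x_1,\tau_1=o(\max(x_2,\tau_2))$. Therefore $x_2/\tau_2\to-j'$. As $G$ is odd, $P$ is the sum of an affine function and a multiple of $(j-j')^3$. This leaves four constants.

Let $m,m'\geq2$. By symmetry assume $s_1=O(s_2)$. Subtracting two instances of \eqref{graph}, and two of its mirror, gives $\tau_1,\tau_2=O(s_2)$. The nonlinear terms in $j$ are then negligible in both equations. So \eqref{linear} holds with $P$ affine, which uses three constants. The mirror equation says that $B$ is an affine function of the edge on the other $m'$ good edges. This uses two more.

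\medskip\noindent{\bf (Case 2)} $c'\equiv c$.

Again (F) applies to both $A$ and $B$. The zero of each $\sigma_e$ tends to $q$, where the family is $ww'=s$. After translation by a section of the Jacobian, the Abel map near $q$ has the form $\xi_1=w\cdot\text{unit}$, $\xi_2=w'\cdot\text{unit}$. So there is an $x=o(1)$ such that each point $\xi=x+j\tau+\Phi$ satisfies $\xi_1\xi_2=s(\lambda+o(1))$, with one constant $\lambda\neq0$. In particular $s=o(\xi_i)$.

Divide $\xi_i$ by $\max(x_i,\tau_i,s_i)$ and pass to the limit. We get
$$(\ell_1(j)+\kappa_1A)(\ell_2(j)+\kappa_2B)=\kappa_0,$$
with $\ell_i$ affine and $(\ell_i,\kappa_i)\neq0$. Up to scaling the two factors, there are five constants. If $\kappa_1\kappa_2\neq0$, these are $|I|$ independent equations. If exactly one of $\kappa_1,\kappa_2$ is zero, there are four constants, and at most one equation is trivial.

If $\kappa_1=\kappa_2=0$, then $\ell_1$ and $\ell_2$ are constant. So $\tau_i,s_i=o(x_i)$ and $x_1x_2\asymp s$. The curve is then given by $\xi_1=x_1\tilde G(\xi_2/x_2-1)$, where $\tilde G$ is holomorphic and $\tilde G(\xi)=1/(1+\xi)$ at $\varepsilon=0$. Thus
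$$x_1+j\tau_1-x_1\tilde G(j\tau_2/x_2)=-s_1(A+o(1))-\frac{x_1s_2}{x_2}(B+o(1)).$$
Lemma \ref{taylor} gives \eqref{linear} for all good edges.

\medskip\noindent{\bf (Case 3)} $c'\equiv c+1$.

Take $y_*=p_2$, so that $G'(\xi)=\eta_1\xi+\eta_2\xi^2+\cdots$. With $e=c+jt$ and $\xi=x+j\tau+\Phi$, the basis sections which move forwards satisfy
\begin{equation}\label{three}
\begin{array}{ll}
e\to e+2:&\xi=0,\\
e\to e+1:&\xi_1=sG(\xi_2)\text{ and }s_2=o(\xi_2),\\
e+1\to e+2:&\xi_2=O(s\xi_1).
\end{array}
\end{equation}
If $m,m'\geq2$, then $\xi_1=O(s\xi_2)$ for two values of $j$, and $\xi_2=O(s\xi_1)$ for two values of $j$. It follows that $x,\tau=O(\max(s_1,s_2))$. So, up to the mirror, one of the following two subcases holds.

\smallskip\noindent{\bf (3a)} $x,\tau,s_1=O(s_2)$.

By \eqref{three} there is no section $e\to e+1$, and every section which moves forwards satisfies
\begin{equation}\label{ell}
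B=\ell(j):=-\lim\,(x_2+j\tau_2)/s_2.
\end{equation}
By the mirror of (F), this gives $m'$ independent equations with two constants. That is enough if $m\leq1$.

Let $m\geq2$. Divide the equations $\xi_1=0$ by $\max(s_1,ss_2^h)$. In the limit we obtain $m$ equations with three more constants:
\begin{equation}\label{top}
\kappa_1A+\kappa_2B^*=\tilde\ell(j),\qquad(\kappa_1:\kappa_2)\in\mathbb P^1,\quad\tilde\ell\text{ affine}.
\end{equation}
Here $B^*=B_2$ for $t\geq3$. For $t=2$, \eqref{eta} gives $B^*=B_3+(\ell(1)-\ell(0))B_2$, because $\tau_1=o(s_2)$ whenever $\kappa_2\neq0$.

Let $b_v$ be the echelon basis element on $Y_2$ at position $v$. We claim that $\sigma_e$ can be chosen so that its limit on $Y_2$ involves no $b_v$ with $e+2-h\leq v\leq e$. Grant this. The coefficient of $b_{e+1}$, if that element exists, is $\ell(j)$. So $B^*$ is the coordinate of weight $h$ of $b_{e+2}$, plus a universal polynomial in the coefficients of $\ell$ and in coordinates of lower weight. Each equation \eqref{top} can then be solved for its own $A$, or for its own coordinate of weight $h$. Together with \eqref{ell} we have $|I|$ independent equations, as required.

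We prove the claim. A basis section $\sigma'$ ending at $e$ starts below $e$, which requires $t=2$. So the claim holds for $t\geq3$.

Let $t=2$, and scale such a $\sigma'$ so that $\sigma'/\sigma_e$ has a finite nonzero limit on $Y_2$. This function is holomorphic on the bridge, since $D_{\sigma_e}=0$. It tends to zero on $Y_1$. Otherwise some rescaling would be bounded on the bridge, by the maximum principle, while its limit on $Y_1$ would have a pole at $p_1$. So we can remove $b_e$ by subtracting a multiple of $\sigma'$ from $\sigma_e$. This changes neither the limit on $Y_1$ nor the positions of $\sigma_e$.

Finally, a basis section $\sigma''$ ending at $e-1$ can only be $e-1\to e-1$. By \eqref{abel}, $[D_{\sigma''}-p_1-p_2]=O(s_2)$. The map $(y,y')\mapsto[y+y'-p_1-p_2]$ is a local isomorphism at $(p_1,p_2)$, uniformly in $\varepsilon$, and these divisors are nonspecial. So $\sigma''$ has a zero $y'$ with $w_2(y')=O(s_2)$, which is impossible. This proves the claim.

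\smallskip\noindent{\bf (3b)} $m'\leq1$, and hence $m\geq5$.

If $ss_2=O(s_1)$, then \eqref{graph} gives $A=P(j)$, since $G'(0)=0$. These are $m$ equations with four constants, which is enough.

So let $s_1=o(ss_2)$, and put $\nu=\max(x_2,\tau_2,s_2)$. By \eqref{graph}, $x_1,\tau_1=O(s\nu)$. If $\nu\asymp s_2$ we are in (3a), so assume $s_2=o(\nu)$. We have $\eta_1=O(\nu^{h-2})$, by \eqref{eta} when $t=2$. Hence $G'(x_2+j\tau_2)=O(\nu^{h-1})$, and \eqref{graph} sharpens to
$$\Psi(j)=-s_1(A+o(1))+ss_2G'(x_2+j\tau_2)B+o(ss_2\nu^{h-1}).$$

If $\tau_2\asymp\nu$, then $\Psi_h\asymp s\nu^h$. Lemma \ref{taylor} forces $s\nu^h=O(s_1)$, and again $A=P(j)$.

If $\tau_2=o(\nu)$, then $\xi_2\asymp\nu$ and $\xi_1=o(\nu)$ for every section. Only the second type in \eqref{three} can occur. So $m'=0$, and (F) applies to both $A$ and $B$. Moreover $G'(x_2+j\tau_2)=\eta_{h-1}x_2^{h-1}(1+o(1))$. Thus \eqref{linear} holds for all good edges, and the proof is complete.
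\end{proof}

\begin{Theorem}\label{main}
Let $X$ be a TCBE$(g_1,g_2;2,t)$ curve with $t\geq2$, and let $\rho(g,r,d)<0$. The following are equivalent.
\begin{enumerate}
\item $X\in\Mb^r_{g,d}$.
\item $\rho\geq-3$ and $X$ carries a limit $g^r_d$.
\item $\rho\geq-3$ and $(*)$ holds.
\end{enumerate}
In particular, the family of TCBE$(g_1,g_2;2,t)$ curves is either contained in $\Mb^r_{g,d}$ or disjoint from it.
\end{Theorem}
\begin{proof}
Lemma \ref{criterion} shows that (2) and (3) are equivalent. Assume (3). By Lemma \ref{boundary}, the subvariety of Lemma \ref{lower} has smooth general member. So $X_C\in\Mb^r_{g,d}$, and letting $C$ tend to $C_0$ gives (1).

Assume (1). Then $X$ carries a limit $g^r_d$, and it remains to exclude $k\geq4$. In that case $|I|\geq6$ by \eqref{good}, so Lemma \ref{obstruction} applies.

Put $\mathcal M=\mathcal M_{g_1,1}\times\mathcal M_{g_2,1}$. Over a dense open subset of $\mathcal M$, the pairs of aspects with the given vanishing sequences form a space of dimension $\dim\mathcal M+\gamma_1+\gamma_2$, by Theorem \ref{EH}\,(2). The coordinates of our pair lie in $\Sigma$ for every choice of parameters and frames. By Lemma \ref{coord}\,(1) and \eqref{good}, the pairs with this property form a constructible set of dimension at most
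$$\dim\mathcal M+\gamma_1+\gamma_2-(|I|-5)\leq\dim\mathcal M+3-k<\dim\mathcal M.$$
Only finitely many sets $\Sigma$ occur, and they do not depend on $E_1$ or $E_2$. So a general point of $\mathcal M$ carries no such pair of aspects, a contradiction.
\end{proof}

\begin{Example}
For $t\geq3$, the word $(10^{t-1})^2100$ has size $3t-3$ and admits two rounds of three moves. So a TCBE$(3t-3,3t-3;2,t)$ curve, of genus $6t-4$, carries a limit $g^2_{4t-2}$. Here $\rho=-4$, so no limit $g^2_{4t-2}$ on this curve is smoothable.
\end{Example}

\begin{Example}
Take $g=34$, the genus examined in \cite{CK}. By Theorems \ref{numerical} and \ref{main}, for every splitting $g_1+g_2=32$,
\begin{align*}
X\in\Mb^4_{34,31}&\iff t\leq\min\{10,\ g_2+2\},\\
X\in\Mb^2_{34,24}&\iff t\leq\min\{12,\ g_2+1,\ 6+g_2/2\},
\end{align*}
where $(t,g_2)\neq(3,3)$ in the second line. The word $1(100)^4$ shows that a TCBE$(20,12;2,3)$ curve carries a limit $g^4_{30}$. Since $\rho=-6$, this curve does not lie in $\Mb^4_{34,30}$.
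\end{Example}

\end{document}
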